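\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dt}{\partial_t}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Exact time decay rates of a kinetic-fluid-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact large time behavior of the three-dimensional
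Vlasov-Poisson-Fokker-Planck/Navier-Stokes-Poisson (VPFP/NSP) system for every adiabatic
exponent $\gamma\ge1$ and every viscosity $\nu>0$. For integrable perturbations of the
equilibrium, the $L^2$ norm of the electric field decays like $t^{-5/4}$ if $\gamma>1$, like
$t^{-7/4}$ if $\gamma=1\ne\nu$, and like $t^{-9/4}$ if $\gamma=\nu=1$. The relative velocity
decays like $t^{-7/4}$, and each spatial derivative, up to the highest one, gains a factor
$t^{-1/2}$. We compute the limits of all rescaled norms, which gives necessary and sufficient
conditions for these rates to be attained, and we find the sharp $L^p$ rate of the field for
$2\le p\le\infty$. This improves the theorem of Chen, Li and Zhong \cite{CLZ}, where all these
quantities are bounded in $L^2$ by $t^{-5/4}$ and the rate of the field for $\gamma=1$ is left
undetermined. No smallness and no velocity weight is needed for the decay: it holds for every
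global solution that has a nonnegative distribution function, stays away from vacuum and is
bounded in $H^N$ for some $N>3/2$. We also construct global solutions near equilibrium for all
$N>3/2$.
\end{abstract}

\tableofcontents

\section{Introduction}
A cloud of charged particles in an oppositely charged fluid interacts with it in two ways.
Friction pulls the two velocities together, and the electrostatic force pulls the two densities
together. The relative velocity and the electric field measure how far these two processes are
from completion. We study their decay for the Vlasov-Poisson-Fokker-Planck/Navier-Stokes-Poisson
(VPFP/NSP) system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dt F+v\cdot\nabla F+\nabla\Phi\cdot\nabla_vF=\nabla_v\cdot[\nabla_vF+(v-u)F],\\
&\dt\varrho+\dv(\varrho u)=0,\\
&\dt(\varrho u)+\dv(\varrho u\otimes u)-\nu\Delta u+\nabla\varrho^\gamma+\varrho\nabla\Phi
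=\int_{\R^3}(v-u)F\,dv,\\
&\Delta\Phi=\int_{\R^3}F\,dv-\varrho .
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, $F(t,x,v)$ is the particle distribution, $\varrho$ and $u$ are the density
and velocity of the fluid, and $E=\nabla\Phi$ is the electric field. The constants $\gamma\ge1$
and $\nu>0$ are arbitrary. Derivatives without a subscript act on $x$.

Much is known when friction is the only coupling. Global weak solutions were constructed in
\cite{MV}, and solutions near equilibrium and their decay were treated in \cite{CDM,DL,LMW}.
Recently Li, Ni and Wang \cite{LNW}, for a density-dependent friction, and Li and Shou
\cite{LS}, in critical Besov spaces, obtained heat-like decay without smallness of the $L^1$
norm. For integrable data both papers bound the relative velocity by $t^{-5/4}$ in $L^2$.

For the model with a Poisson coupling, weak solutions were studied in \cite{CLLZ}. The closest
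work to ours is that of Chen, Li and Zhong \cite{CLZ}, who analyzed the spectrum of the
linearization of \eqref{sys}. For $\nu=1$ and perturbations that are small in $H^3\cap L^1$,
with an additional weighted $L^\infty$ condition in $v$, they proved that the solution decays
like $t^{-3/4}$. They bounded its derivatives of orders $1,2,3$, the field and the relative
velocity by $t^{-5/4}$. For a class of data whose linearized momentum has Fourier transform
vanishing near the origin, they proved matching lower bounds for the solution and, if
$\gamma>1$, for the field. For $\gamma=1$ they found that the field of the \emph{linearized}
system decays like $t^{-7/4}$ if $\nu\neq1$ and is $O(t^{-9/4})$ if $\nu=1$, but their nonlinear
bound remains $t^{-5/4}$. Our purpose is to find the true rates of all these quantities.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\chi_0=\sqrt M$, and write $F=M+\chi_0f$,
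$\varrho=1+\rho$. With $(\cdot,\cdot)$ the inner product of $L^2_v$, set
\[
a=(f,\chi_0),\qquad b=(f,v\chi_0),\qquad P_1f=f-(a+b\cdot v)\chi_0 ,
\]
\[
A=\tfrac v2+\nabla_v,\qquad A^*=\tfrac v2-\nabla_v,\qquad
L=-A^*\cdot A=\Delta_v-\tfrac{|v|^2}4+\tfrac32 .
\]
The Hermite functions $(A^*)^\beta\chi_0$ form an orthogonal basis of eigenfunctions of $L$,
with eigenvalues $-|\beta|$. Writing $|\cdot|$ also for the norm of $L^2_v$, we have
\[
|Af|^2=|b|^2+|AP_1f|^2,\qquad |AP_1f|^2\ge2|P_1f|^2,\qquad |A^*f|^2=|Af|^2+3|f|^2 .
\]
The system for $U=(f,\rho,u,E)$ is
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\dt f+v\cdot\nabla f-Lf-(u+E)\cdot v\chi_0=g_f:=(u+E)\cdot A^*f,\\
&\dt\rho+\dv u=g_\rho:=-\dv(\rho u),\\
&\dt u+\gamma\nabla\rho-\nu\Delta u-(b-u)+E=g_u,\\
&\dt E+\QQ(b-u)=g_E:=\QQ(\rho u),
\end{aligned}\right.
\end{equation}
where $\QQ=\nabla\Delta^{-1}\dv$ and
\[
g_u=-u\cdot\nabla u-\nabla h(\rho)-\phi(\rho)(\nu\Delta u+b-u-au)-au,
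\]
with $\phi(\rho)=\rho/(1+\rho)$, $h'(\rho)=\gamma(1+\rho)^{\gamma-2}-\gamma$ and $h(0)=0$. All
data and solutions are required to satisfy the constraint $E=\QQ E$, $\dv E=a-\rho$. We
abbreviate \eqref{pert} as $\dt U=\M U+g(U)$, $U(0)=U_0$.

The slow dynamics is carried by the mean density and the mean momentum of the two phases. Put
\[
m=(1+\rho)u,\qquad n=\tfrac12(a+\rho),\qquad q=\tfrac12(b+m),\qquad V=(n,q),\qquad
W=(f,\rho,m,E),
\]
and let $\cF=\int(v-u)F\,dv=b-(1+a)u$ be the friction force. The sound speed and the two
diffusion coefficients, found in \cite{CLZ}, are
\[
c=\sqrt{\tfrac{\gamma+1}2},\qquad \mu_1=\tfrac{1+\nu}4,\qquad \mu_2=\tfrac{1+2\nu}4 .
\]
We define an integer $\kappa$, a differential operator $\cL$ of order $\kappa$ and a number
$e_0>0$ by
\begin{equation}\label{kappa}
(\kappa,\ \cL V,\ e_0)=\begin{cases}
\big(1,\ -\frac{\gamma-1}2\nabla n,\ \frac{\gamma-1}2\big),&\gamma>1,\\[2pt]
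\big(2,\ \frac{\nu-1}2\nabla\dv q,\ \frac{|\nu-1|}2\big),&\gamma=1,\ \nu\ne1,\\[2pt]
\big(3,\ -\frac14\nabla\Delta n,\ \frac14\big),&\gamma=\nu=1 .
\end{cases}
\end{equation}

\noindent\textbf{Notations:} We write $\hat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$,
$\omega=\xi/|\xi|$, $\jx=(1+|\xi|^2)^{1/2}$, $\theta=|\xi|/\jx$ and $\PP=I-\QQ$. Fourier
multipliers are identified with their symbols, and $\nabla^k$ is the multiplier $|\xi|^k$ for real
$k\ge0$. We denote by $g^\ell$ the part of $g$ with frequencies $|\xi|\le1$. Functions of $(x,v)$
are regarded as $L^2_v$-valued functions of $x$, so that $H^N$ involves no derivative or weight
in $v$. The norm of $L^2$ is $\|\cdot\|$, and
$\|f\|_{L^\infty_{v,\varsigma}(L^2_x)}=\sup_v\langle v\rangle^\varsigma\|f(\cdot,v)\|_{L^2_x}$.
We set $y\odot z=y\otimes z+z\otimes y$ and $\nabla\odot y=\nabla y+(\nabla y)^T$. The letters
$C,\eta$ denote positive constants which may change from line to line. In decay estimates they
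may depend on the solution, but never on $t$.

Let $N>3/2$ be real. A \emph{global $H^N$ solution} is a distributional solution
$U\in C([0,\infty);L^2)$ of \eqref{pert} such that, for each $T<\infty$,
\[
U\in L^\infty(0,T;H^N),\qquad \nabla u,\ Af\in L^2(0,T;H^N),\qquad
\inf_{[0,T]\times\R^3}\varrho>0 .
\]
Our first result concerns existence.

\begin{thm}\label{T1}
Let $3/2<s\le N$. There is $\delta_0=\delta_0(s,N,\gamma,\nu)>0$ such that, if $U_0\in H^N$ and
$\|U_0\|_{\dot H^{1/2}\cap\dot H^s}\le\delta_0$, then \eqref{pert} has a unique global $H^N$
solution, and
\[
\|U(t)\|_{H^N}^2+\int_0^t\Big(\|\nabla U\|^2_{H^{N-1}}
+\|(AP_1f,b-u,\nabla u,E)\|_{H^N}^2\Big)d\tau\le C\|U_0\|_{H^N}^2 .
\]
\end{thm}

We call a global $H^N$ solution \emph{admissible} if it is given by Theorem \ref{T1}, or if it
is of arbitrary size and satisfies
\begin{equation}\label{bdd}
F\ge0,\qquad \inf_{t,x}\varrho>0,\qquad \sup_{t\ge0}\|U(t)\|_{H^N}<\infty .
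\end{equation}
The main result is the following.

\begin{thm}\label{T2}
Let $U$ be admissible, with $f_0\in L^2_v(L^1_x)$ and $\rho_0,u_0\in L^1$. Set
\[
\mathsf n=\int n_0\,dx,\quad \mathsf q=\int q_0\,dx,\quad
\alpha_1=\frac{\mathsf n^2}2+\frac{|\mathsf q|^2}{6c^2},\quad
\alpha_2=\frac23|\mathsf q|^2,\quad
I_k(\mu)=\int\frac{|\xi|^{2k}e^{-2\mu|\xi|^2}}{(2\pi)^3}\,d\xi .
\]
Then, for every $0\le k\le N$, as $t\to\infty$,
\begin{equation}\label{limits}
\left\{\begin{aligned}
t^{\frac32+k}\|\nabla^kf\|^2&\to(1+c^2)\alpha_1I_k(\mu_1)+\alpha_2I_k(\mu_2),\\
t^{\frac32+k}\|\nabla^k\rho\|^2&\to\alpha_1I_k(\mu_1),\\
t^{\frac32+k}\|\nabla^ku\|^2&\to c^2\alpha_1I_k(\mu_1)+\alpha_2I_k(\mu_2),\\
t^{\frac32+\kappa+k}\|\nabla^kE\|^2&\to e_0^2\,\alpha_1I_{k+\kappa}(\mu_1),\\
t^{\frac72+k}\|\nabla^k(b-u)\|^2&\to\tfrac{(\gamma-1)^2}4c^2\alpha_1I_{k+2}(\mu_1)
+\tfrac{(1-2\nu)^2}{16}\alpha_2I_{k+2}(\mu_2).
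\end{aligned}\right.
\end{equation}
Moreover, for $2\le p\le\infty$ and large $t$,
\begin{equation}\label{Lp}
C_1t^{-2-\frac\kappa2+\frac5{2p}}\le\|E(t)\|_{L^p}\le C_2t^{-2-\frac\kappa2+\frac5{2p}},
\end{equation}
where $C_1>0$ if $(\mathsf n,\mathsf q)\neq0$. The bounds \eqref{upper} below hold with
$\sigma=3/2$.
\end{thm}

For data which need not be integrable, we compare $U$ with the linear flow
$W_L(t)=e^{t\M}W_0$.

\begin{thm}\label{T3}
Let $U$ be admissible.

(1) For $0<\sigma\le5/2$, we have $\|U(t)\|=O(t^{-\sigma/2})$ if and only if
$\|W_L(t)\|=O(t^{-\sigma/2})$. In that case $\|(U-W_L)(t)\|=O(t^{-\min\{\sigma,5/4\}})$.

(2) Suppose that $\|U(t)\|=O(t^{-\sigma/2})$ for some $\sigma\ge0$, which always holds for
$\sigma=0$. Then for $0\le k\le N$, $\varsigma\ge0$ and $t\ge1$,
\begin{equation}\label{upper}
\left\{\begin{aligned}
&\|\nabla^k(f,\nabla_vf)\|_{L^\infty_{v,\varsigma}(L^2_x)}+\|\nabla^k(\rho,u)\|
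\le Ct^{-\frac{\sigma+k}2},\\
&\|\nabla^kE\|\le Ct^{-\frac{\sigma+k+\kappa}2},\qquad
\|\nabla^k\cF\|\le Ct^{-\frac{\sigma+k+2}2}.
\end{aligned}\right.
\end{equation}
If $\sigma\ge1/2$, then $b-u$ obeys the same bound as $\cF$.

(3) The range of $\sigma$ in (1) is optimal. There are arbitrarily small Schwartz data for which
$\|W_L(t)\|$ decays exponentially, while $\liminf_{t\to\infty}t^{5/4}\|U(t)\|>0$.
\end{thm}

\begin{remark}
The hypotheses of \cite[Theorem 1.2]{CLZ} imply those of Theorems \ref{T1} and \ref{T2} with
$s=N=3$, and the additional hypothesis made there for the lower bounds implies $\mathsf n\ne0$.
In the case $\gamma=\nu=1$ left open in \cite{CLZ}, we obtain
\[
\lim_{t\to\infty}t^{9/2}\|\nabla\Phi(t)\|^2
=\frac{105}{2048\,\pi^{3/2}}\Big(\mathsf n^2+\frac{|\mathsf q|^2}3\Big).
\]
Thus the nonlinear terms do not slow down the field. The restriction $N>3/2$ cannot be relaxed in
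Theorem \ref{T1}, since for $N\le3/2$ smallness in $H^N$ does not keep $\varrho_0$ positive.
\end{remark}

\begin{remark}
The first four limits in \eqref{limits} are positive exactly when $(\mathsf n,\mathsf q)\ne0$.
The same is true of the last one if $\gamma>1$. If $\gamma=1$, the last limit is positive
exactly when $(1-2\nu)\mathsf q\neq0$. When a limit vanishes we do not compute the next term. For
large data \eqref{bdd} is an assumption, and we make no claim about global existence.
\end{remark}

We now describe the ideas of the proofs and where they come from. The first ingredient is one
energy inequality, valid for all weights $\theta^j\jx^N$. It combines a Kawashima-type
functional, of the kind used in \cite{CDM,DL,CLZ}, with the principle of closing an estimate at
each order of differentiation \cite{GW}. Since $\theta\le1$, increasing $j$ costs no regularity.
Therefore high frequencies decay faster than any power of $t$, and at low frequencies we may
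differentiate as often as we wish.

The second ingredient is a Chapman-Enskog expansion for the nonlinear system. The field and the
current $b-m$ form a damped oscillator, driven by the difference between the stresses of the two
phases. If $\gamma=1$ the pressures cancel. The convective stresses cancel for all $\gamma$ and
$\nu$, because the second moment of $f$ contains $q\otimes q$. (A low-frequency quadratic
correction of the microscopic part is also used in \cite{LS}, for well-posedness.) If
$\gamma=\nu=1$ the longitudinal viscous stresses cancel too, and the field is produced by the
delay with which the kinetic stress relaxes.

The comparison with the linear flow follows Schonbek and Wiegner \cite{Sch,Wie}; see \cite{BSXZ}
for decay characterizations of compressible fluids. The obstruction in Theorem \ref{T3}(3) is
modeled on \cite{MS}. The diffusion waves we use, and their $L^p$ behavior, are those of Hoff and
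Zumbrun \cite{HZ}. Exact asymptotic amplitudes for the neutral component of the bipolar
Vlasov-Poisson-Boltzmann system were obtained in \cite{bVPB}. Large solutions are treated by the
entropy inequality and a LaSalle-type argument. Conditional results of this kind go back to
\cite{DV} for the Boltzmann equation and appear in \cite{HHW} for the compressible Navier-Stokes
equations.

Section 2 contains the moment equations and the linear estimates. In Section 3 we prove the
energy estimates and show that admissible solutions eventually become small. Theorems \ref{T2}
and \ref{T3} are proved in Section 4. Product estimates, the regularization in $v$ and the
construction of solutions are given in Section 5.

\section{Analysis of the Linearized System}
\subsection{Moment Equations}
We record the moment equations in nonlinear form. The linearized system satisfies the same
identities with $m=u$ and with all nonlinear terms deleted.

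Let $\Gamma_\beta=(f,(A^*)^\beta\chi_0)$, and let $\Gamma=(\Gamma_{e_i+e_j})$ and
$\Theta=(\Gamma_{e_i+e_j+e_k})$ be the tensors of second and third moments. Since $v=A+A^*$ and
$A_i(A^*)^\beta\chi_0=\beta_i(A^*)^{\beta-e_i}\chi_0$, we have for $|\beta|\ge2$
\begin{equation}\label{herm}
\dt\Gamma_\beta+|\beta|\Gamma_\beta
=-\sum_i\partial_i(\Gamma_{\beta+e_i}+\beta_i\Gamma_{\beta-e_i})
+\sum_i\beta_i(u+E)_i\Gamma_{\beta-e_i}.
\end{equation}
The first moments and the fluid variables satisfy
\begin{equation}\label{mom}
\left\{\begin{aligned}
&\dt a+\dv b=0,\qquad \dt\rho+\dv m=0,\\
&\dt b+\nabla a-(1+a)E+\dv\Gamma=-\cF,\\
&\dt m+\nabla\varrho^\gamma+\varrho E+\dv(m\otimes u)-\nu\Delta u=\cF,\\
&\dt\Gamma+2\Gamma+\nabla\odot b+\dv\Theta=(u+E)\odot b .
\end{aligned}\right.
\end{equation}
Put
\[
d=a-\rho=\dv E,\quad J=b-m,\quad \varpi=(1+\rho)^\gamma-1-\gamma\rho,\quad
\cM=E\otimes E-\tfrac12|E|^2I .
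\]
Then $\cF=J-d\,u$, $b-u=J+\rho u$ and $d\,E=\dv\cM$. Taking differences in \eqref{mom} gives
\begin{gather}
\dt E+\QQ J=0,\qquad \dt J+2J-2E=\Xi,\label{osc}\\
\Xi=(\gamma-1)\nabla n-c^2\nabla d+\nabla\varpi-\dv(\Gamma-m\otimes u)-\nu\Delta u+2nE+2d\,u .
\label{Xi}
\end{gather}
On pairs $(E,J)$ with $E=\QQ E$, the homogeneous system \eqref{osc} has the exponents $-1\pm i$
and $-2$. Its solution operator is therefore bounded by $Ce^{-t}$, uniformly in $\xi$. Taking
sums in \eqref{mom} gives
\begin{equation}\label{cons}
\dt n+\dv q=0,\qquad
2\dt q+\nabla(a+\varrho^\gamma)+\dv(\Gamma+m\otimes u-\cM)=\nu\Delta u .
\end{equation}
Let $\tilde q=q+\mu_1\nabla n$ and $\tilde V=(n,\tilde q)$. Using $u=q-\frac12J-\rho u$ and
$\dv(\nabla\odot q)=\Delta\PP q+2\Delta\QQ q$, we rewrite \eqref{cons} as
\begin{equation}\label{eff}
\dt n+\dv\tilde q-\mu_1\Delta n=0,\qquad
\dt\tilde q+c^2\nabla n-\mu_1\Delta\QQ\tilde q-\mu_2\Delta\PP\tilde q=Y_1+Y_2,
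\end{equation}
where
\begin{align*}
Y_1&=-\tfrac12\dv(\Gamma+\tfrac12\nabla\odot q)+\tfrac{\gamma-1}4\nabla d
-\tfrac\nu4\Delta J-\mu_1^2\nabla\Delta n,\\
Y_2&=-\tfrac12\big[\nabla\varpi+\dv(m\otimes u-\cM)+\nu\Delta(\rho u)\big].
\end{align*}
Let $G(t)$ be the solution operator of the homogeneous system \eqref{eff}. If
$(n_G,q_G)=G(t)(n_0,q_0)$, then
\begin{equation}\label{G}
\left\{\begin{aligned}
\hat n_G&=e^{-\mu_1|\xi|^2t}\big[\cos(c|\xi|t)\,\hat n_0
-ic^{-1}\sin(c|\xi|t)\,\omega\cdot\hat q_0\big],\\
\omega\cdot\hat q_G&=e^{-\mu_1|\xi|^2t}\big[\cos(c|\xi|t)\,\omega\cdot\hat q_0
-ic\sin(c|\xi|t)\,\hat n_0\big],\\
\PP\hat q_G&=e^{-\mu_2|\xi|^2t}\PP\hat q_0 .
\end{aligned}\right.
\end{equation}

\subsection{Low Frequency Asymptotics of the Semigroup}
In this subsection $\xi\ne0$ is fixed and hats are omitted. Vectors $Z=(f,\rho,u,E)$ satisfy the
constraint $E=-i\xi|\xi|^{-2}(a-\rho)$. The symbol $\M(\xi)$ is a lower order perturbation of
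$L$, so it generates an analytic semigroup. Set
\[
\mathfrak d_0=|AP_1f|^2+|b-u|^2+|\xi|^2|u|^2,\qquad
\mathfrak d=\mathfrak d_0+|E|^2+\theta^2|Z|^2 .
\]

\begin{lem}\label{lyap}
There is a Hermitian form $\mathfrak h_\xi(Z)$, equivalent to $|Z|^2$ uniformly in $\xi$, with
the following property. If $\dt Z=\M(\xi)Z+(g_f,g_\rho,g_u,g_E)$ with $(g_f,\chi_0)=0$, and
$g_b=(g_f,v\chi_0)$, then
\begin{equation}\label{ly}
\dt\mathfrak h_\xi+\eta\mathfrak d\le
2\re\big[(g_f,f)+\gamma g_\rho\bar\rho+g_u\cdot\bar u+g_E\cdot\bar E\big]
+C\jx^{-1}|(g_b,g_\rho,g_u,g_E)|\,\mathfrak d^{1/2}.
\end{equation}
In particular, $|e^{t\M(\xi)}Z|\le Ce^{-\eta\theta^2t}|Z|$.
\end{lem}

\begin{proof}
Suppose first that there is no source. The form
$\mathfrak h_0=|f|^2+\gamma|\rho|^2+|u|^2+|E|^2$ satisfies
\[
\tfrac12\dt\mathfrak h_0=-|AP_1f|^2-|b-u|^2-\nu|\xi|^2|u|^2 .
\]
Let $\mathfrak h_1=\jx^{-2}\re(b\cdot\overline{i\xi a}+u\cdot\overline{i\xi\rho})$ and
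$\mathfrak h_2=-\jx^{-2}\re\,(b-u)\cdot\bar E$. Since $i\xi(a-\rho)=-|\xi|^2E$,
\begin{align*}
\jx^2\dt\mathfrak h_1={}&-|\xi|^2(|a|^2+\gamma|\rho|^2+|E|^2)+|\xi\cdot b|^2+|\xi\cdot u|^2\\
&-\re\big[(b-u)\cdot\overline{i\xi(a-\rho)}+i\Gamma\xi\cdot\overline{i\xi a}
+\nu|\xi|^2u\cdot\overline{i\xi\rho}\big],\\
\jx^2\dt\mathfrak h_2={}&-2|E|^2+|\QQ(b-u)|^2
+\re\big[i\xi(a-\gamma\rho)+i\Gamma\xi-\nu|\xi|^2u+2(b-u)\big]\cdot\bar E .
\end{align*}
We have $|\Gamma|^2+\theta^2(|b|^2+|u|^2)\le C\mathfrak d_0$. Young's inequality yields
\begin{align*}
\dt\mathfrak h_1&\le-\tfrac12\theta^2(|a|^2+|\rho|^2+|E|^2)+C\mathfrak d_0,\\
\dt\mathfrak h_2&\le-\jx^{-2}|E|^2+C\theta^2(|a|^2+|\rho|^2)+C\mathfrak d_0 .
\end{align*}
Take $\mathfrak h_\xi=\mathfrak h_0+\eta_1(\mathfrak h_1+\eta_2\mathfrak h_2)$, choosing first
$\eta_2$ and then $\eta_1$ small. As $\theta^2+\jx^{-2}=1$, we get
$\dt\mathfrak h_\xi+\eta\mathfrak d\le0$. A source adds the first term on the right of
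\eqref{ly} to $\dt\mathfrak h_0$. Its contributions to $\dt\mathfrak h_1$ and $\dt\mathfrak h_2$
are bounded by the second term.
\end{proof}

For integrable data with nonzero total charge, $\hat E_0$ is of size $|\xi|^{-1}$. It is
therefore important that the next lemma involves $E_0$ only through an exponentially small term.

\begin{lem}\label{low}
Let $0<|\xi|\le1$, $Z(t)=e^{t\M(\xi)}Z_0$, $Z_0'=(f_0,\rho_0,u_0)$ and
$V=\frac12(a+\rho,b+u)$. Then
\begin{align}
|V(t)-G(t)V_0|&\le C|\xi|e^{-\eta|\xi|^2t}|Z_0'|,\label{low1}\\
|Z(t)|&\le Ce^{-\eta|\xi|^2t}\big(|V_0|+|\xi||Z_0'|\big)+Ce^{-\eta t}|Z_0| .\label{low2}
\end{align}
\end{lem}

\begin{proof}
Write $r=|\xi|$, $\mathsf e_1=e^{-\eta t}$ and $\mathsf e_2=e^{-\eta r^2t}$. Allowing $\eta$ to
decrease, convolutions in time satisfy $\mathsf e_1*\mathsf e_1\lesssim\mathsf e_1$,
$\mathsf e_1*\mathsf e_2\lesssim\mathsf e_2$ and
$r^2\mathsf e_2*\mathsf e_2\lesssim\mathsf e_2$. Assume that
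\begin{equation}\label{Lam}
|Z_0'|\le\Lambda,\qquad |V|\lesssim\Lambda\mathsf e_2 .
\end{equation}
The constraint gives $r|Z_0|\lesssim|Z_0'|$, so $r|Z|\lesssim\Lambda\mathsf e_2$ by Lemma
\ref{lyap}. Testing the kinetic equation with $P_1f$, we find
\begin{equation}\label{p1}
\dt|P_1f|+2|P_1f|\le Cr|b| ,
\end{equation}
whence $|P_1f|\lesssim\Lambda\mathsf e_2$. Thus
$|\Xi|\lesssim r(|n|+|P_1f|+r|Z|)\lesssim r\Lambda\mathsf e_2$, and \eqref{osc} gives
\begin{equation}\label{fast}
|(E,J)|\lesssim|Z_0|\mathsf e_1+r\Lambda\mathsf e_2,\qquad
r|(E,J)|\lesssim\Lambda(\mathsf e_1+r^2\mathsf e_2).
\end{equation}
Returning to \eqref{p1} with $b=q+J/2$, we obtain
$|P_1f|\lesssim\Lambda(\mathsf e_1+r\mathsf e_2)$. By \eqref{cons},
$|\dt q|\lesssim r\Lambda\mathsf e_2$. The last equation of \eqref{mom} reads
\[
(\dt+2)(\Gamma+\tfrac12\nabla\odot q)=-\tfrac12\nabla\odot J-\dv\Theta+\tfrac12\nabla\odot\dt q,
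\]
so $|\Gamma+\frac12\nabla\odot q|\lesssim\Lambda(\mathsf e_1+r^2\mathsf e_2)$. Consequently
$|Y_1|\lesssim r\Lambda(\mathsf e_1+r^2\mathsf e_2)$. Duhamel's formula for \eqref{eff}, together
with $|\tilde V-V|\lesssim r|n|$, now gives
\begin{equation}\label{slow}
|V-GV_0|\lesssim r\Lambda\mathsf e_2 .
\end{equation}
By Lemma \ref{lyap}, \eqref{Lam} holds with $\Lambda=|Z_0|$. Then \eqref{slow} and
$r|Z_0|\lesssim|Z_0'|$ show that it holds with $\Lambda=|Z_0'|$. For this choice, \eqref{slow} is
\eqref{low1}. The bounds for $V$, $(E,J)$ and $P_1f$ give \eqref{low2}.
\end{proof}

\section{The Nonlinear Problem}
\subsection{Energy Estimate}
Fix $3/2<s\le N$. For a symbol $w$ we write $\|g\|_w=\|wg\|$, and we denote the corresponding
inner product by $\langle\cdot,\cdot\rangle_w$. By a \emph{weight} we mean a symbol
$w=\theta^j\jx^l$ with $j\ge0$ and $l\ge1$. Define
\[
\cE_w=\|U\|_w^2,\qquad \cD_w=\|U\|_{\theta w}^2+\|(AP_1f,b-u,\nabla u,E)\|_w^2 .
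\]
The subscript $*$ refers to $w=\theta^{1/2}\jx^s$, so that $\|\cdot\|_*$ is equivalent to the
norm of $\dot H^{1/2}\cap\dot H^s$. The subscript $j$ refers to $w=\theta^j\jx^N$. Note that
\begin{equation}\label{ladder}
\cE_{j+1}\le\cD_j .
\end{equation}
We work first with the truncated system
\begin{equation}\label{trunc}
\dt U=\M U+1_{|\xi|\le R}\,g(U),\qquad U=1_{|\xi|\le R}\,U,
\end{equation}
whose local solutions are constructed in Section \ref{constr}.

\begin{lem}\label{tame}
Let $w$ be a weight and $\mathcal H_w=\int w^2\mathfrak h_\xi(\hat U)\,d\xi\simeq\cE_w$. As long as
$\cE_*$ is below a positive threshold independent of $R$, solutions of \eqref{trunc} satisfy
\begin{equation}\label{tameineq}
\frac{d}{dt}\mathcal H_w+\eta\cD_w\le C_w\,\mathcal B\,\cD_w^{1/2},\qquad
\mathcal B:=\cE_*^{1/2}\cD_w^{1/2}+\cD_*^{1/2}\cE_w^{1/2},
\end{equation}
with constants independent of $R$.
\end{lem}

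\begin{proof}
We choose the threshold so that $\|\hat\rho\|_{L^1}\le1/2$, multiply \eqref{ly} by $w^2$ and
integrate. We use the estimates of Lemma \ref{prod}. Here $g_b=a(u+E)$, and
\[
\langle g_f,f\rangle_w+\langle g_u,u\rangle_w
=\langle(u+E)f,AP_1f\rangle_w+\langle g_b,b-u\rangle_w+\langle S,u\rangle_w,
\]
where the quadratic term $au$ has cancelled in
\[
S=g_b+g_u=aE-u\cdot\nabla u-\phi(\rho)(b-u-au)-\nu\phi(\rho)\Delta u-\nabla h(\rho).
\]
The function $h(\rho)/\rho$ is analytic and vanishes at $0$. By \eqref{P1} and \eqref{P4},
\begin{equation}\label{typeI}
\|(u+E)f\|_w+\|(g_b,au,\rho u,h(\rho))\|_w\le C\cE_*^{1/2}\cD_w^{1/2}.
\end{equation}
Each $z\in\{E,\nabla u,b-u,au\}$ thus satisfies $\|z\|_w\le C\cD_w^{1/2}$ and
$\|z\|_*\le C\cD_*^{1/2}$. Apply \eqref{P2} to the first four terms of $S$, using
$|\xi|^{-1}\le\theta^{-1}$, and \eqref{typeI} to the last. This gives
$\|S\|_{w/|\xi|}\le C\mathcal B$. Hence
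$|\langle S,u\rangle_w|\le C\mathcal B\|\nabla u\|_w$, and
\[
|\langle g_f,f\rangle_w+\langle g_u,u\rangle_w|+|\langle g_E,E\rangle_w|
\le C\mathcal B\cD_w^{1/2}.
\]
Next, $g_\rho=-\rho\dv u-u\cdot\nabla\rho$, so \eqref{P2} and \eqref{P3} give
$|\langle g_\rho,\rho\rangle_w|\le C\mathcal B\|\rho\|_{\theta w}$. Finally, the last term of
\eqref{ly} is controlled by
\[
\|(g_b,g_\rho,g_u,g_E)\|_{w/\jx}\le C\big(\|g_b\|_w+\|\rho u\|_w+\|S\|_{w/|\xi|}\big)
\le C\mathcal B .\qedhere
\]
\end{proof}

\begin{lem}\label{small}
There are numbers $\varepsilon_0\ge\varepsilon_1\ge\dots>0$ such that, if $U_0\in H^N$ and
$\|U_0\|_*\le\varepsilon_j$, then \eqref{pert} has a unique global $H^N$ solution, and
\begin{equation}\label{en}
\|U(t)\|_*\le C_*\|U_0\|_*,\qquad \cE_j(t)+\int_0^t\cD_j\,d\tau\le C_j\cE_j(0).
\end{equation}
\end{lem}

\begin{proof}
For the weight $*$, the right side of \eqref{tameineq} is $C\cE_*^{1/2}\cD_*$. A continuity
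argument gives $\cE_*(t)+\int_0^t\cD_*\le C\cE_*(0)$ for small $\cE_*(0)$. If $\varepsilon_j$ is
small enough, \eqref{tameineq} and Young's inequality then give
\[
\frac d{dt}\mathcal H_j+\frac\eta2\cD_j\le C_j\cD_*\mathcal H_j .
\]
Gronwall's lemma proves \eqref{en} for \eqref{trunc}, uniformly in $R$. The limit $R\to\infty$ and
uniqueness are treated in Section \ref{constr}.
\end{proof}

Theorem \ref{T1} is the case $j=0$. We fix $\delta_0$ so small that its hypothesis also implies
$C_*\|U_0\|_*\le\varepsilon_1$.

\subsection{Convergence of Large Solutions}
\begin{lem}\label{large}
If a global $H^N$ solution satisfies \eqref{bdd} and $3/2<s<N$, then $\|U(t)\|_*\to0$ as
$t\to\infty$.
\end{lem}

\begin{proof}
By interpolation with the bound in $H^N$, it suffices to prove $\|\theta U(t)\|\to0$.

\emph{Step 1: entropy dissipation.} The function $z=F/M\ge0$ satisfies $\chi_0\nabla_vz=Af$ and
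\[
M(\dt+v\cdot\nabla)z=\nabla_v\cdot\big[M(\nabla_vz-(u+E)z)\big].
\]
For $\delta\ge0$ let $\psi_\delta''(z)=1/(z+\delta)$ and $\psi_\delta(1)=\psi_\delta'(1)=0$, so
that $0\le\psi_\delta\le\psi_0\le(z-1)^2$. For $\delta>0$ the function $\psi_\delta'$ is Lipschitz,
and we may test the equation with $\psi_\delta'(z)$:
\[
\frac d{dt}\iint M\psi_\delta(z)+\iint\frac{M|\nabla_vz|^2}{z+\delta}
=\iint\frac{Mz}{z+\delta}(u+E)\cdot\nabla_vz .
\]
Integrate in time and let $\delta\to0$, by monotone and dominated convergence. Since
$\nabla_vz=0$ a.e.\ on $\{z=0\}$, the right side becomes $\int(u+E)\cdot b\,dx$. With
$\Pi''=\gamma\varrho^{\gamma-2}$ and $\Pi(1)=\Pi'(1)=0$, the fluid equations and \eqref{osc} give
\[
\frac d{dt}\int\Big(\frac12\varrho|u|^2+\Pi(\varrho)+\frac12|E|^2\Big)+\nu\|\nabla u\|^2
=\int(u\cdot\cF-E\cdot b).
\]
Adding the two identities, we obtain
\[
\int_0^\infty\!\!\int(\nu|\nabla u|^2+\mathcal I)\,dx\,dt<\infty,\qquad
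\mathcal I=\int\frac{M|\nabla_vz-uz|^2}{z}\,dv .
\]
The moments of $M(\nabla_vz-uz)$ against $1$ and $v$ are $\cF$ and $\Gamma-b\otimes u$. Since
$\int(1+|v|^2)F\,dv$ is bounded, the Cauchy-Schwarz inequality gives
$|\cF|^2+|\Gamma-b\otimes u|^2\le C\mathcal I$. Thus $\nabla u$, $\cF$ and $\Gamma-b\otimes u$ lie
in $L^2(0,\infty;L^2)$.

\emph{Step 2: the velocities.} By \eqref{mom} and \eqref{osc}, the time derivatives of
$a,b,\Gamma,\rho,m,E$ are bounded in $H^{N-2}$. By interpolation these functions are uniformly
continuous in $t$ with values in $H^s$, and so are $u$ and $\varrho^\gamma-1$. Step 1 therefore
implies that $\nabla u$, $\cF$ and $\Gamma-b\otimes u$ tend to $0$ in $L^2$. Interpolation gives
$\|u\|_{L^\infty}\to0$. Hence
\[
\Gamma,\quad b-u,\quad \rho u,\quad J,\quad m\otimes u\ \longrightarrow\ 0
\]
in $L^2$, and then in $H^1$. In particular $\nabla b,\nabla m\to0$ in $L^2$.

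\emph{Step 3: the densities and the field.} Let $r_1=\nabla a-(1+a)E$ and
$r_2=\nabla\varrho^\gamma+\varrho E$. These are uniformly continuous in $L^2$. By \eqref{mom} and
Step 2, $\dt b+r_1$ and $\dt m+r_2$ tend to $0$ in $H^{-1}$. In any Banach space, if $y\to0$,
$y'+r\to0$ and $r$ is uniformly continuous, then $r\to0$, as one sees by averaging over
$[t,t+\delta]$. Applying this to $y=J$ and $y=\nabla(b+m)$, we find that $r_1-r_2$ and
$\nabla(r_1+r_2)$ tend to $0$ in $H^{-2}$. Now $r_1,r_2$ are bounded in $H^{N-1}$, and
\[
r_1+r_2=\dv\big[(a+\varrho^\gamma-1)I-\cM\big]
\]
is bounded in $\dot H^{-1}$. Therefore $r_1,r_2\to0$ in $L^2$. By the Poisson equation,
\[
-\|d\|^2=\int E\cdot\nabla(a-\rho)
=\int\Big(1+a+\frac{\varrho^{2-\gamma}}\gamma\Big)|E|^2
+\int E\cdot\Big(r_1-\frac{r_2}{\gamma\varrho^{\gamma-1}}\Big).
\]
Since $1+a\ge0$, this gives $\|E\|\le C\|(r_1,r_2)\|\to0$. Then $\nabla a,\nabla\rho\to0$ in $L^2$
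and $E\to0$ in $L^\infty$. Finally, testing the kinetic equation with $P_1f$ gives
\[
\frac d{dt}\|P_1f\|^2+\|P_1f\|^2\le C\|\nabla b\|^2+C\|u+E\|_{L^\infty}^2\|f\|^2\to0,
\]
so $\|P_1f\|\to0$. This proves $\|\theta U\|\to0$.
\end{proof}

\subsection{Decay of Derivatives}
\begin{lem}\label{smooth}
Let $U$ be admissible and $\|U(t)\|\le C(1+t)^{-\sigma/2}$ with $\sigma\ge0$. Then, for all real
$j\ge0$,
\begin{equation}\label{dec}
\|\theta^jU(t)\|_{H^N}\le C_j(1+t)^{-\frac{\sigma+j}2},\qquad
\int_t^{t+1}K\,d\tau\le C(1+t)^{-\sigma},
\end{equation}
where $K=\|U\|^2+\|Af\|^2$.
\end{lem}

\begin{proof}
Only large times matter. By the choice of $\delta_0$, or by Lemma \ref{large}, we have
$\|U(\tau)\|_*\le\varepsilon_1$ for large $\tau$. By uniqueness we may apply Lemma \ref{small}
with initial time $\tau$. Thus, for $j=0,1$,
\begin{equation}\label{restart}
\cE_j(t)+\int_\tau^t\cD_j\le C_j\cE_j(\tau),\qquad t\ge\tau\ge T_j .
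\end{equation}
Whenever \eqref{restart} holds for $j$ and $j+1$, \eqref{ladder} gives
\begin{equation}\label{gain}
(t-\tau)\cE_{j+1}(t)\le C\int_\tau^t\cE_{j+1}\le C\cE_j(\tau).
\end{equation}
Taking $j=0$ we get $\cE_1\to0$, and so $\cE_*\le(\cE_0\cE_1)^{1/2}\to0$. Hence \eqref{restart}
holds for every integer $j$, with a suitable $T_j$. Dividing $[t/2,t]$ into $j$ equal intervals
and using \eqref{gain} on each of them, we obtain for large $t$
\begin{equation}\label{iter}
\cE_j(t)\le C_jt^{-j}\cE_0(t/2).
\end{equation}
In particular $\cE_j=O(t^{-j})$. Since $\cE_0\le C\|U\|^2+C_j\cE_j$, a choice of $j\ge\sigma$
gives $\cE_0=O(t^{-\sigma})$. Now \eqref{iter} and interpolation prove the first bound. The second
follows from \eqref{restart} with $j=0$.
\end{proof}

\section{Optimal Time-Decay Rates of Nonlinear VPFP/NSP}
Throughout this section $U$ is admissible.

\subsection{Comparison with the Linear Flow}
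\begin{proof}[Proof of Theorem \ref{T3}(1)]
The vector $W=(f,\rho,m,E)$ solves $\dt W=\M W+\mathcal N$, where $\mathcal N=(N_f,0,N_m,0)$ and
\[
N_f=(u+E)\cdot A^*f-\rho u\cdot v\chi_0,\qquad
N_m=-\nabla\varpi-\dv(m\otimes u)-\nu\Delta(\rho u)-\rho E-d\,u .
\]
We have $(N_f,\chi_0)=0$, so $\mathcal N$ satisfies the constraint. Also
$(N_f,v\chi_0)=d\,u+aE$, so the $V$-component of $\mathcal N$ is $(0,Y_2)$. For $|\xi|\le1$ the
Cauchy-Schwarz inequality gives $|\hat{\mathcal N}|\le CK$ and $|\hat Y_2|\le C|\xi|K$, where $C$
depends on the solution only through the bounds for $\varrho$. By \eqref{low2},
\begin{equation}\label{duh}
|(\hat W-\hat W_L)(t,\xi)|\le
C\int_0^t\big(|\xi|e^{-\eta|\xi|^2(t-\tau)}+e^{-\eta(t-\tau)}\big)K(\tau)\,d\tau,\qquad|\xi|\le1,
\end{equation}
and hence
\begin{equation}\label{duh2}
\|(W-W_L)^\ell(t)\|\le C\int_0^t(1+t-\tau)^{-5/4}K(\tau)\,d\tau .
\end{equation}
Suppose that $\|U\|=O(t^{-\sigma/2})$. On $|\xi|>1$, the $L^2$ norms of $\hat U$ and $\hat W_L$
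decay faster than any power of $t$, by Lemmas \ref{smooth} and \ref{lyap}. Moreover
$\|W-U\|=\|\rho u\|\le C\cE_1^{1/2}\|u\|=O(t^{-\sigma-1/2})$. Thus \eqref{dec} and \eqref{duh2}
show that
\begin{equation}\label{double}
\|U\|=O(t^{-\sigma/2})\quad\Longrightarrow\quad
\|U-W_L\|+\|W-W_L\|=O(t^{-\min\{\sigma,5/4\}}).
\end{equation}
This proves the ``only if'' part and the error bound.

Conversely, let $\|W_L\|=O(t^{-\sigma/2})$ with $0<\sigma\le5/2$. We first use \eqref{dec} with
exponent $0$. Then \eqref{duh} gives $|\hat W-\hat W_L|\le C/|\xi|$, whose $L^2$ norm on
$|\xi|\le t^{-1/4}$ is $O(t^{-1/8})$. On $|\xi|>t^{-1/4}$ the $L^2$ norm of $\hat U$ is at most
$Ct^{1/4}\cE_1^{1/2}=O(t^{-1/4})$. Hence $\|U\|=O(t^{-\sigma'/2})$ with
$\sigma'=\min\{\sigma,1/4\}$. By \eqref{double} we may replace $\sigma'$ by
$\min\{\sigma,2\sigma'\}$. After finitely many steps we reach $\sigma$.
\end{proof}

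\subsection{Expansions of the Electric Field and the Relative Velocity}
Assume that $\|U\|=O(t^{-\sigma/2})$ with $\sigma\ge0$, and put
$\eps=\min\{\sigma+\frac12,1\}$. For $k\ge0$ we write $g\in[k]$ if
\[
\|\nabla^jg^\ell(t)\|\le C_j(1+t)^{-\frac{\sigma+k+j}2}\qquad\text{for all }j\ge0 .
\]
In formulas, $[k]$ also stands for an element of this class. We call $g$ \emph{regular} if
$\|g-g^\ell\|_{H^N}\le C_j(1+t)^{-j}$ for all $j$. By Lemma \ref{smooth}, $U$ is regular and
belongs to $[0]$. Splitting the integral at $|\xi|=(1+t)^{-1/2}$ and using $j=0$ and $j=2$, we
see that
\begin{equation}\label{L1}
g\in[k]\quad\Longrightarrow\quad
\|\hat g\|_{L^1(|\xi|\le1)}\le C(1+t)^{-\frac{\sigma+k}2-\frac34}.
\end{equation}
We shall use three rules.
\begin{itemize}
\item[(R1)] Differentiation in $x$ maps $[k]$ to $[k+1]$, and $\PP,\QQ$ preserve $[k]$.
\item[(R2)] If $g_1\in[k]$ and $g_2\in[l]$ are regular, then $g_1g_2$ is regular and belongs to
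$[k+l+\sigma+\frac32]\subset[k+l+1+\eps]$. This follows from \eqref{L1} and \eqref{P0}.
\item[(R3)] Let $\dt y+By\in[k]$ and $y^\ell(0)\in L^2$, where $B$ is a multiplier with
$|e^{-tB}|\le Ce^{-t}$. Then $y\in[k]$, by Duhamel's formula. This applies to \eqref{herm} and
\eqref{osc}.
\end{itemize}
By (R2) and \eqref{P4}, $\rho u$ and $\varpi=\rho\cdot(\varpi/\rho)$ are regular and belong to
$[1+\eps]$. In particular $m,q,J$ are regular and belong to $[0]$.

\begin{lem}\label{CE}
We have $P_1f\in[1]$, $d\in[2]$, $\Gamma+\frac12\nabla\odot q\in[1+\eps]$, and
\begin{equation}\label{slave}
E=\cL V+[\kappa+\eps],\qquad J=J_\infty+[2+\eps],\qquad
J_\infty:=\tfrac{1-2\nu}4\Delta\PP q-\tfrac{\gamma-1}2\nabla\dv q .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: first order.} We have
\[
(\dt-L)P_1f=P_1\big[-(A+A^*)\cdot\nabla f+A^*\cdot((u+E)f)\big].
\]
In the Hermite basis one sees that $e^{tL}P_1A_i$ and $e^{tL}P_1A_i^*$ have norm at most
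$Ct^{-1/2}e^{-t}$ on $L^2_v$. Since $\nabla f$ and $(u+E)f$ are in $[1]$, Duhamel's formula gives
$P_1f\in[1]$. So $\Gamma_\beta\in[1]$ for $|\beta|\ge2$, and then \eqref{herm} gives
$\Theta\in[2]$.

By \eqref{Xi}, $\Xi\in[1]$. Hence $E,J\in[1]$ and $d=\dv E\in[2]$. It follows that
$\Xi=(\gamma-1)\nabla n+[2]$. Since $\dt\nabla n\in[2]$, the pair
$(E+\frac{\gamma-1}2\nabla n,\,J)$ solves \eqref{osc} with right sides in $[2]$. Therefore
$J\in[2]$, and with \eqref{cons} we obtain
\begin{equation}\label{first}
b=q+[2],\qquad m=q+[2],\qquad u=q+[1+\eps],\qquad \dt q=-c^2\nabla n+[2].
\end{equation}

\emph{Step 2: the kinetic stress.} The function $q-q^\ell$ is regular and belongs to every
$[k]$. The function $\dt q^\ell$ is regular and belongs to $[1]$. By \eqref{first} and (R2),
\[
(u+E)\odot b=2q^\ell\otimes q^\ell+[2+\eps],\quad
m\otimes u=q^\ell\otimes q^\ell+[2+\eps],\quad \dt(q^\ell\otimes q^\ell)\in[2+\eps].
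\]
Let $D^2n$ be the Hessian of $n$, and set
$\Gamma'=\Gamma+\frac12\nabla\odot q+\frac{c^2}2D^2n-q^\ell\otimes q^\ell$. By \eqref{mom},
\begin{align*}
(\dt+2)\Gamma'={}&\nabla\odot(q-b)-\dv\Theta+\tfrac12\nabla\odot(\dt q+c^2\nabla n)
+\tfrac{c^2}2D^2\dt n\\
&+\big((u+E)\odot b-2q^\ell\otimes q^\ell\big)-\dt(q^\ell\otimes q^\ell).
\end{align*}
The first line on the right is in $[3]$ and the second is in $[2+\eps]$. Hence
$\Gamma'\in[2+\eps]$. This proves the assertion on $\Gamma$, and also
\begin{equation}\label{stress}
\Gamma-m\otimes u=-\tfrac12\nabla\odot q-\tfrac{c^2}2D^2n+[2+\eps].
\end{equation}

\emph{Step 3: second order.} Insert \eqref{stress} in \eqref{Xi}. Since $d\,u$ and
$\Delta(u-q)$ are in $[3+\eps]$,
\begin{equation}\label{Xi2}
\begin{aligned}
\Xi={}&(\gamma-1)\nabla n+(\tfrac12-\nu)\Delta\PP q+(1-\nu)\nabla\dv q\\
&+\tfrac{c^2}2\nabla\Delta n-c^2\nabla d+\nabla\varpi+2nE+[3+\eps].
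\end{aligned}
\end{equation}
The second line is in $[2+\eps]$. The first equals $2J_\infty-2E_\infty$, where
\[
E_\infty=-\tfrac{\gamma-1}2\nabla n+\tfrac{\nu-\gamma}2\nabla\dv q .
\]
Because $\dt n=-\dv q$, both $\dt E_\infty+\QQ J_\infty$ and $\dt J_\infty$ are in $[3]$. So
$(E-E_\infty,J-J_\infty)$ solves \eqref{osc} with right sides in $[2+\eps]$, and it belongs to
$[2+\eps]$. This proves \eqref{slave}, except for the expansion of $E$ when $\gamma=\nu=1$.

\emph{Step 4: third order.} Let $\gamma=\nu=1$. Then $c=1$, $\varpi=0$ and $E_\infty=0$. Step 3
gives $E\in[2+\eps]$, so $\nabla d$ and $nE$ are in $[3+\eps]$. Now \eqref{Xi2} reduces to
\[
\QQ\Xi=\tfrac12\nabla\Delta n+[3+\eps].
\]
Since $\dt\nabla\Delta n\in[4]$, the pair $(E+\frac14\nabla\Delta n,\,\QQ J)$ solves \eqref{osc}
with right sides in $[3+\eps]$. Rule (R3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
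The functions $\rho,u,E,\cF$ and $b-u$ are regular. Lemma \ref{CE} gives $E\in[\kappa]$ and
$\cF=J-d\,u\in[2]$. If $\sigma\ge1/2$, then $\rho u\in[2]$ by (R2), so $b-u=J+\rho u\in[2]$. The
weighted bound for $f$ is Lemma \ref{vel}.
\end{proof}

\subsection{Exact Asymptotics for Integrable Data}
\begin{proof}[Proof of Theorem \ref{T2}]
Since $\rho_0u_0\in L^1$, the function $(\hat f_0,\hat\rho_0,\hat m_0)$ is bounded and
$V_0\in L^1$. Lemmas \ref{lyap} and \ref{low} give $\|W_L\|=O(t^{-3/4})$. By Theorem \ref{T3}(1),
the previous subsection applies with $\sigma=3/2$ and $\eps=1$. We claim that
\begin{equation}\label{profile}
V=G(t)V_0+[1].
\end{equation}
Indeed, $\tilde V-V\in[1]$, so \eqref{double} and \eqref{low1} give
$\|(\tilde V-GV_0)^\ell\|=O(t^{-5/4})$. By \eqref{eff},
\[
\tilde V(t)-G(t)V_0=G(\tfrac t2)\big[\tilde V(\tfrac t2)-G(\tfrac t2)V_0\big]
+\int_{t/2}^tG(t-\tau)(0,Y_1+Y_2)(\tau)\,d\tau .
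\]
The first term is in $[1]$, by the Gaussian factors in \eqref{G}. Lemma \ref{CE} and (R2) give
$Y_1,Y_2\in[3]$, so the integral is in $[1]$ too. This proves \eqref{profile}.

Write $(n_G,q_G)=G(t)V_0$. From \eqref{profile}, Lemma \ref{CE} and $\rho u\in[3]$, we obtain
\begin{equation}\label{all}
\begin{gathered}
f=(n_G+q_G\cdot v)\chi_0+[1],\qquad \rho=n_G+[1],\qquad u=q_G+[1],\\
E=\cL G(t)V_0+[\kappa+1],\qquad
b-u=\tfrac{1-2\nu}4\Delta\PP q_G-\tfrac{\gamma-1}2\nabla\dv q_G+[3].
\end{gathered}
\end{equation}
The parts with $|\xi|>1$ of all left sides and main terms decay in $H^N$ faster than any power of
$t$. To compute the norms of the main terms, substitute $\xi\to\xi/\sqrt t$ in \eqref{G}. By
dominated convergence we may replace $\hat V_0(\xi/\sqrt t)$ by $(\mathsf n,\mathsf q)$. By the
Riemann-Lebesgue lemma we may then replace $\cos^2$ and $\sin^2$ by $1/2$. The spherical mean of
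$(\omega\cdot\mathsf q)^2$ is $|\mathsf q|^2/3$. Hence, for every $k\ge0$,
\[
t^{\frac32+k}\big(\|\nabla^kn_G\|^2,\ \|\nabla^k\QQ q_G\|^2,\ \|\nabla^k\PP q_G\|^2\big)\to
\big(\alpha_1I_k(\mu_1),\ c^2\alpha_1I_k(\mu_1),\ \alpha_2I_k(\mu_2)\big).
\]
Together with \eqref{all}, and with $c=1$ when $\gamma=1$, this proves \eqref{limits}.

It remains to prove \eqref{Lp}. Let $\mathcal K(t,x)$ be the convolution kernel of $\cL G(t)$,
and let $H_t$ be the kernel of $e^{\mu_1t\Delta}$. By \eqref{kappa} and \eqref{G}, the entries of
$\mathcal K$ are linear combinations of
\[
\cos(c|\xi|t)\,\partial^\beta H_t\quad(|\beta|=\kappa),\qquad
\frac{\sin(c|\xi|t)}{c|\xi|}\,\partial^\beta H_t\quad(|\beta|=\kappa+1).
\]
Kirchhoff's formula for the wave equation gives, for $t\ge1$,
\[
|\mathcal K(t,x)|\le Ct^{-1-\frac\kappa2}\int_{\mathbb S^2}e^{-\eta|x+cty|^2/t}\,dS(y).
\]
The integral is at most $C/t$ for every $x$, and its $L^1_x$ norm is $Ct^{3/2}$. Hence
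\begin{equation}\label{kern}
\|\mathcal K(t)\|_{L^p}\le Ct^{-2-\frac\kappa2+\frac5{2p}},\qquad1\le p\le\infty .
\end{equation}
By \eqref{all} and \eqref{L1}, $\|E-\mathcal K*V_0\|_{L^\infty}\le Ct^{-2-\kappa/2}$. This proves
the upper bound in \eqref{Lp} for $p=\infty$, and interpolation with $p=2$ gives the other cases.

Let $(\mathsf n,\mathsf q)\neq0$ and $\mathsf E=\mathcal K(t)(\mathsf n,\mathsf q)^T$. The
computation above shows that $\|E-\mathsf E\|=o(t^{-3/4-\kappa/2})$ and that
$t^{3/2+\kappa}\|\mathsf E\|^2$ has a positive limit. So, for large $t$ and $1/p+1/p'=1$,
\[
\eta\,t^{-\frac32-\kappa}\le\int E\cdot\mathsf E\,dx\le\|E\|_{L^p}\|\mathsf E\|_{L^{p'}}
\le Ct^{\frac12-\frac\kappa2-\frac5{2p}}\|E\|_{L^p},
\]
by \eqref{kern}. This is the lower bound.
\end{proof}

\subsection{Optimality of the Range}
\begin{proof}[Proof of Theorem \ref{T3}(3)]
Let $\psi\ne0$ be a real Schwartz function with $\hat\psi$ supported in $\{1<|\xi|<2\}$. For small
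$\lambda>0$ take
\[
f_0=\lambda(v_1\partial_2\psi-v_2\partial_1\psi)\chi_0,\qquad\rho_0=0,\qquad u_0=E_0=0,
\]
and let $U$ be the solution of Theorem \ref{T1} with $s=N=2$. Then $W_0=U_0$, $W_L^\ell=0$, and
$W_L$ decays exponentially by Lemma \ref{lyap}. By part (1), \eqref{dec} holds with
$\sigma=5/2$. We may therefore define the symmetric matrices
\[
T=\tfrac12(u+E)\odot b+m\otimes u-E\otimes E,\qquad
\mathcal T=\int_0^\infty\!\!\int T\,dx\,dt .
\]

\emph{Step 1: the lower bound holds if $\mathcal T$ is not a multiple of $I$.} Eliminating
$\Gamma$ from \eqref{cons} by the last equation of \eqref{mom}, we get
\[
\dt\PP\big(2q-\tfrac12\dv\Gamma\big)
=-\PP\dv T+\PP\big[\nu\Delta u+\tfrac12\dv(\nabla\odot b+\dv\Theta)\big].
\]
By \eqref{duh} and \eqref{dec}, $|\hat W|+|\hat u|\le C(|\xi|+(1+t)^{-5/2})$ for $|\xi|\le1$. We
integrate in time. For fixed $\delta>0$ this gives, uniformly on $|\xi|\le\delta t^{-1/2}$,
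\[
|2\PP\hat q(t,\xi)+i\PP\mathcal T\xi|\le\big(C\delta^2+o(1)\big)|\xi|,\qquad t\to\infty,
\]
with $C$ independent of $\delta$. If $\mathcal T$ is not scalar, then
$(I-\omega\otimes\omega)\mathcal T\omega$ does not vanish identically on $\mathbb S^2$. Taking
$\delta$ small and integrating over $|\xi|\le\delta t^{-1/2}$, we obtain
$\|q(t)\|\ge\eta t^{-5/4}$ for large $t$. Since $\|q\|\le C\|U\|$, the lower bound follows.

\emph{Step 2: $\mathcal T$ is not a multiple of $I$ for small $\lambda$.} In this step constants
are independent of $\lambda$. Since $\|U\|_{L^\infty}\le C\cD_0^{1/2}$, we have
$\|g(U)\|+\|\rho u\|\le C\cE_0^{1/2}\cD_0^{1/2}$. By Theorem \ref{T1} this is $O(\lambda^2)$ in
$L^2(0,\infty)$. Lemma \ref{lyap} and Duhamel's formula show that the part of $U-W_L$ with
$|\xi|>1$ is $O(\lambda^2)$ in $L^2(0,\infty;L^2)$. Let $y(t)=\|U^\ell\|_{L^2(0,t;L^2)}$. By
\eqref{duh2} and $K\le\|U^\ell\|^2+\|b^\ell\|^2+C\cD_0$,
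\[
y(t)\le C\lambda^2+C\|K\|_{L^1(0,t)}\le C(\lambda^2+y(t)^2).
\]
By continuity $y\le C\lambda^2$. Write $W_L=\lambda(f',\rho',u',E')$, and let $b'$ be the first
moment of $f'$. We have shown that $\mathcal T=\lambda^2\mathcal T'+O(\lambda^3)$, where
\[
\mathcal T'=\int_0^\infty\!\!\int\Big(\tfrac12(u'+E')\odot b'+u'\otimes u'-E'\otimes E'\Big).
\]
For fixed $\xi$, the reflection which reverses $(\xi_2,-\xi_1,0)$ and fixes its orthogonal
complement commutes with $\M(\xi)$ and changes the sign of the datum. Hence $\rho'=0$, $E'=0$,
and $\hat u',\hat b'$ are parallel to $(\xi_2,-\xi_1,0)$. So $\mathcal T'_{33}=0$. On the other
hand, testing $\dt u'-\nu\Delta u'=b'-u'$ with $u'$ and using $u'(0)=0$, we find
\[
\operatorname{tr}\mathcal T'=\int_0^\infty\big(2\|u'\|^2+\nu\|\nabla u'\|^2\big)dt .
\]
This is positive, because $\dt u'(0)=b'(0)\neq0$. Thus $\mathcal T'$ is not scalar, and neither is
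$\mathcal T$ for small $\lambda$.
\end{proof}

\section{Appendix}
\subsection{Useful Lemmas}
In the first lemma one of the two factors may take values in $L^2_v$.

\begin{lem}\label{prod}
Let $w=\theta^j\jx^l$ with $j\ge0$, $l\ge1$. Then $\|\hat y\|_{L^1}\le C\|y\|_*$, and
\begin{align}
\|yz\|_w&\le C\big(\|\hat y\|_{L^1}\|z\|_w+\|\hat z\|_{L^1}\|y\|_w\big),\label{P0}\\
\|yz\|_w&\le C\big(\|y\|_*\|z\|_{\theta w}+\|z\|_*\|y\|_{\theta w}\big),\label{P1}\\
\|yz\|_{w/\theta}+\|y\nabla z\|_{w/|\xi|}&\le C\big(\|y\|_*\|z\|_w+\|z\|_*\|y\|_w\big).\label{P2}
\end{align}
For real $u,\rho\in L^2$ with compactly supported Fourier transforms,
\begin{equation}\label{P3}
|\langle u\cdot\nabla\rho,\rho\rangle_w|\le
C\big(\|\nabla u\|_*\|\rho\|_w+\|\rho\|_*\|\nabla u\|_w\big)\|\rho\|_{\theta w}.
\end{equation}
If $\varphi$ is analytic in the unit disc, $\varphi(0)=0$ and $\|\hat\rho\|_{L^1}\le1/2$, then
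\begin{equation}\label{P4}
\|\varphi(\rho)\|_w\le C\|\rho\|_w .
\end{equation}
\end{lem}

\begin{proof}
The first assertion holds because $\theta^{-1/2}\jx^{-s}\in L^2$. Next, for $\Psi\ge0$,
\begin{equation}\label{conv}
\big\||\hat y|*\Psi\big\|\le C\|y\|_*\|\theta\Psi\|,\qquad
\big\|\theta^{-1}(|\hat y|*\Psi)\big\|\le C\|y\|_*\|\Psi\| .
\end{equation}
For the part of $\Psi$ in $|\xi|>1$, the first inequality is Young's. For the part in
$|\xi|\le1$, it follows from Plancherel's theorem, H\"older's inequality and the embeddings
$\dot H^{1/2}\subset L^3$, $\dot H^1\subset L^6$. The second inequality is the dual of the first.

The functions $w$ and $w/\jx$ are radial and nondecreasing. Also $w(k\xi)\le k^{j+l}w(\xi)$ for
$k\ge1$, and $|\xi||\nabla w|\le(j+l)w$. For $\xi=\zeta+\zeta'$ and
$\Sigma=w(\zeta)+w(\zeta')$ we deduce
\begin{equation}\label{sym}
w(\xi)\le C\Sigma,\qquad|\zeta'|w(\xi)\le C\jx\Sigma,\qquad
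|\zeta'||w(\xi)-w(\zeta')|\le C|\zeta|\Sigma .
\end{equation}
The second inequality follows from the first if $|\zeta'|\le|\xi|$, and from the monotonicity of
$w/\jx$ otherwise. The third follows from the first if $|\zeta'|\le2|\zeta|$, and from the mean
value theorem otherwise.

The first two inequalities in \eqref{sym} give
\[
w|\widehat{yz}|+\jx^{-1}w|\widehat{y\nabla z}|\le
C\big(|\hat y|*(w|\hat z|)+|\hat z|*(w|\hat y|)\big).
\]
Young's inequality and \eqref{conv} now yield \eqref{P0}--\eqref{P2}. For \eqref{P3}, write
\[
\langle u\cdot\nabla\rho,\rho\rangle_w
=\int\big([w,u\cdot\nabla]\rho-\tfrac12(\dv u)\,w\rho\big)\,w\rho\,dx .
\]
By the third inequality in \eqref{sym}, the Fourier transform of the expression in parentheses
is bounded by $C|\widehat{\nabla u}|*(w|\hat\rho|)+C|\hat\rho|*(w|\widehat{\nabla u}|)$, and
\eqref{conv} applies. Finally, $w(\zeta_1+\dots+\zeta_k)\le k^{j+l}\sum_iw(\zeta_i)$ gives
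$\|\rho^k\|_w\le k^{j+l+1}2^{1-k}\|\rho\|_w$. Summing the Taylor series of $\varphi$ proves
\eqref{P4}.
\end{proof}

The next lemma uses the explicit Fokker-Planck kernel, as in \cite{CLZ}. It shows that velocity
weights need not be assumed initially.

\begin{lem}\label{vel}
Under the assumptions of Lemma \ref{smooth}, for $0\le k\le N$, $\varsigma\ge0$ and $t\ge1$,
\[
\|\nabla^k(f,\nabla_vf)(t)\|_{L^\infty_{v,\varsigma}(L^2_x)}\le Ct^{-\frac{\sigma+k}2}.
\]
\end{lem}

\begin{proof}
Put $\vartheta=\tanh(t/2)$. The kernel of $e^{t(L-iv\cdot\xi)}$ is
\[
\mathsf k=\frac1{(2\pi(1-e^{-2t}))^{3/2}}\exp\Big(-\frac{|v-v'|^2}{8\vartheta}
-\frac{\vartheta|v+v'|^2}8-i\vartheta\,\xi\cdot(v+v')-(t-2\vartheta)|\xi|^2\Big).
\]
For $\xi=0$ this is Mehler's formula, and the additional factor is checked by differentiation.
For $0<t\le1$ we have $\vartheta\simeq t$ and $t-2\vartheta\simeq t^3$. Hence, uniformly in $\xi$,
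\[
|\mathsf k|+|v\mathsf k|+|\nabla_v\mathsf k|\le Ct^{-1/2}\mathcal G_t(v,v'),\qquad
\mathcal G_t(v,v')=t^{-3/2}e^{-\eta|v-v'|^2/t-\eta t|v|^2}.
\]
We also write $\mathcal G_t$ for the integral operator. It is bounded on $L^2_v$, and Young's
inequality gives, for $\varsigma\ge0$,
\begin{equation}\label{hyper}
\|\langle v\rangle^{\varsigma+1/4}\mathcal G_t\Psi\|_{L^{p_2}_v}\le
Ct^{-3/8}\|\langle v\rangle^\varsigma\Psi\|_{L^{p_1}_v},\qquad
0\le\frac1{p_1}-\frac1{p_2}\le\frac16 .
\end{equation}

For functions of $x$ define
\[
\|g\|_{(t)}=(1+t)^{\frac\sigma2}\|g\|_{H^N}+(1+t)^{\frac{\sigma+k}2}\|\theta^kg\|_{H^N}.
\]
By \eqref{P0} these norms are submultiplicative up to a constant independent of $t$. They are
uniformly equivalent for times at distance at most $1$. Let
\[
y(t,v)=\|f(t,\cdot,v)\|_{(t)},\qquad z(t,v)=\|(f,vf,\nabla_vf)(t,\cdot,v)\|_{(t)} .
\]
By Lemma \ref{smooth}, $\|y(t)\|_{L^2_v}$ and $\|(u+E)(t)\|_{(t)}$ are bounded. Also
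$z\in L^2_{\rm loc}([0,\infty);L^2_v)$. Duhamel's formula with source
$(u+E)\cdot(v\chi_0+A^*f)$ gives, for $0<t-\tau\le1$,
\begin{equation}\label{volt}
z(t)\le C(t-\tau)^{-\frac12}\mathcal G_{t-\tau}y(\tau)
+C\int_\tau^t(t-t')^{-\frac12}\mathcal G_{t-t'}\big(|v|\chi_0+z(t')\big)dt' .
\end{equation}
The singular Gronwall lemma shows that $\|z(t)\|_{L^2_v}$ is bounded for $t\ge1/2$. Suppose that
$\langle v\rangle^\varsigma z$ is bounded in $L^{p_1}_v$ for $t\ge t_1$, and let $0<\delta\le1$.
Use \eqref{volt} with $\tau=t-\delta$, together with \eqref{hyper} and $y\le z$. Since
$\frac12+\frac38<1$, the function $\langle v\rangle^{\varsigma+1/4}z$ is bounded in $L^{p_2}_v$ for
$t\ge t_1+\delta$. Finitely many such steps, of total length at most $1/2$, reach $p_2=\infty$
and any prescribed weight.
\end{proof}

\subsection{Existence and Uniqueness}\label{constr}
We complete the proof of Lemma \ref{small}.

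\emph{Approximate solutions.} Let $X_R$ be the space of real $U\in L^2$ which satisfy the
constraint and have frequencies in $|\xi|\le R$. The operator $\mathcal AU=U-(Lf,0,0,0)$ is
self-adjoint and positive on $X_R$. System \eqref{trunc} has the form
$\dt U+\mathcal AU=\mathcal R(U)$, where $\mathcal R$ is locally Lipschitz from
$D(\mathcal A^{1/2})\cap\{\|\rho\|_{L^\infty}<1\}$ to $X_R$. We take the datum
\[
1_{|\xi|\le R}\,(e^{L/R}f_0,\rho_0,u_0,E_0)\in D(\mathcal A^{1/2}),
\]
whose norms $\|\cdot\|_w$ do not exceed those of $U_0$. The standard theory of semilinear
equations with an analytic semigroup \cite[Section 6.3]{Pazy} gives a local solution $U^R$. While
$\|U\|$ is bounded and $\|\rho\|_{L^\infty}\le1/2$, we have
$\|\mathcal R(U)\|\le C_R(1+\|\mathcal A^{1/2}U\|)$, so the solution can be continued. The bounds
\eqref{en} therefore make $U^R$ global.

\emph{Stability.} Let $U^1,U^2$ have the regularity of $H^N$ solutions on $[0,T]$ and solve
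\eqref{pert} up to additive errors $e^1,e^2\in L^2(0,T;L^2)$. Assume that $\|U^1\|_*$ is small.
Denote differences by $\delta$. We differentiate the energy
$\mathcal Y=\|\delta f\|^2+\gamma\|\delta\rho\|^2+\|\delta u\|^2+\|\delta E\|^2$. The linear part
contributes at most $-2\|AP_1\delta f\|^2-2\nu\|\nabla\delta u\|^2$. The functions $U^i$ are bounded
in $L^\infty$ and $\nabla\rho^i$ in $L^3$. Writing
$\delta(\rho u)=u^1\delta\rho+\rho^2\delta u$, we obtain
\begin{align*}
|\langle\delta g_f,\delta f\rangle|+|\langle\delta g_E,\delta E\rangle|
&\le C\|\delta U\|\big(\|\delta U\|+\|AP_1\delta f\|\big),\\
|\langle\delta g_\rho,\delta\rho\rangle|
&\le C\|\nabla u^1\|_{L^\infty}\|\delta\rho\|^2+C\|\nabla\delta u\|\|\delta\rho\| .
\end{align*}
The viscous part of $\delta g_u$ is
$-\nu\phi(\rho^1)\Delta\delta u-\nu\,\delta\phi(\rho)\,\Delta u^2$. Its pairing with $\delta u$ is
at most
\[
C_0\big(\|\rho^1\|_{L^\infty}+\|\nabla\rho^1\|_{L^3}\big)\|\nabla\delta u\|^2
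+C\|\delta\rho\|\|\Delta u^2\|_{L^3}\|\nabla\delta u\| ,
\]
where $C_0$ does not depend on $U^2$. The first term is absorbed, since its coefficient is
$O(\|U^1\|_*)$. The remaining terms of $\delta g_u$ contribute at most
$C(1+\|\nabla u^2\|_{L^\infty})\|\delta U\|(\|\delta U\|+\|\nabla\delta u\|)$. Altogether,
\begin{equation}\label{stab}
\frac d{dt}\mathcal Y\le C\big(1+\|\nabla u^1\|_{H^N}^2+\|\nabla u^2\|_{H^N}^2\big)\mathcal Y
+C\|e^1-e^2\|^2 .
\end{equation}

\emph{Passage to the limit.} By \eqref{en}, $g(U^R)$ is bounded in $L^2(0,T;H^{N-1})$. Hence $U^R$
solves \eqref{pert} with an error of size $O(R^{1-N})$ in $L^2(0,T;L^2)$. By \eqref{stab}, $U^R$
converges in $C([0,T];L^2)$, and by interpolation in $C([0,T];H^{N'})$ for all $N'<N$. Moreover
$\nabla u^R$ and $Af^R$ converge weakly in $L^2(0,T;H^N)$. This suffices to pass to the limit in
\eqref{trunc}. The limit is a global $H^N$ solution, and it satisfies \eqref{en} by lower
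semicontinuity. Finally, \eqref{stab} with $e^1=e^2=0$ shows that every global $H^N$ solution with
the same datum coincides with it.\qed

\end{document}
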